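\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25truemm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lam}{\mathcal{L}}

\begin{document}
\title{An Exchange Approach\\ to Disjoint Common Independent Sets in Two Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takazawa and Yokoi used generalized-polymatroid intersection to partition the
ground set of two matroids into $k$ common independent sets, when each matroid
is either a $k$-colorable laminar matroid or a member of one of Kotlar and Ziv's
two classes without $(k+1)$-spanned elements. In this paper, we prove their
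theorem in full by short exchange arguments that use only the basic properties
of spans and circuits. The key observation is that, in all of these matroids,
the union of two color classes carries a matroid without $3$-spanned elements.
The same proof allows strongly base orderable matroids in place of laminar ones,
and so covers a transversal matroid on which the polyhedral method fails.
\end{abstract}

\section{Introduction}

Partitioning a set into common independent sets of two matroids is the matroidal
counterpart of coloring the edges of a bipartite graph. The model for results on
this subject is the following theorem. Throughout, the classes of a partition
may be empty.

\begin{theorem}[K\H{o}nig \cite{Konig16}]\label{thm:Konig}
If no vertex of a bipartite graph has degree greater than $k$, then its edge set
is a disjoint union of $k$ matchings.
\end{theorem}

Call a partition $(A_1,\dots,A_k)$ of the ground set of a matroid into
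independent sets a \emph{$k$-coloring}. The two sides of a bipartite graph
define two partition matroids on its edges, and Theorem~\ref{thm:Konig} says
that these share a $k$-coloring as soon as each has one. This leads to the
problem below.

\begin{problem}\label{prob:main}
Suppose that each of two matroids $M_1$ and $M_2$ on $E$ has a $k$-coloring.
Find a common $k$-coloring, that is, a partition of $E$ into $k$ common
independent sets.
\end{problem}

A solution need not exist \cite[Section 42.6c]{Schr03}, and deciding whether it
does takes exponentially many independence queries \cite{BS21}. On the positive
side, Davies and McDiarmid \cite{DM76} solved Problem~\ref{prob:main} for two
strongly base orderable matroids, and in particular for two laminar matroids.
Kotlar and Ziv \cite{KZ05} solved it for two classes of matroids without
$(k+1)$-spanned elements (see Section~\ref{sec:matroid} for the definitions).
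Takazawa and Yokoi \cite{TY19} gave a common proof for laminar matroids and these
two classes, and showed that the classes can be mixed.

\begin{theorem}[Takazawa and Yokoi \cite{TY19}]\label{thm:main}
Let $k$ be a positive integer, and let $M_1$ and $M_2$ be matroids on $E$, each
of which satisfies one of the following conditions, not necessarily the same one:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[\rm (a)] it is laminar and has a $k$-coloring;
\item[\rm (b)] it has no $(k+1)$-spanned element, and its rank is $|E|/k$;
\item[\rm (c)] it has no $(k+1)$-spanned element, and $k=2$.
\end{itemize}
Then $M_1$ and $M_2$ have a common $k$-coloring.
\end{theorem}

This statement collects all five partition theorems of \cite{TY19}. The
combinations (a,b) and (a,c) are the new results of that paper (Theorems 3.15 and
3.16 in its arXiv version), while (a,a), (b,b) and (c,c) are its Theorems 3.4,
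3.9 and 3.10. Under (b), the color classes are bases by counting. The proof in
\cite{TY19} removes one color class at a time, finding it as an integral point in
the intersection of two generalized polymatroids. It rests on Edmonds' matroid
partition theorem \cite{Edm65} and on three theorems of Frank \cite{Frank84},
including the integrality of such intersections. Fujishige, Takazawa and Yokoi
\cite{FTY19} used the same tools to make the class sizes nearly equal.

In this paper, we prove Theorem~\ref{thm:main} without polyhedra and without any
matroid union or intersection theorem. We follow the recoloring scheme used to
prove the theorem of Davies and McDiarmid (see \cite[Theorem 42.13]{Schr03}) and
its extension by B\'erczi and Schwarcz \cite{BS23}. That scheme treats two colors
at a time, groups the elements of these colors into pairs, and uses the fact that
a union of two matchings is bipartite. The matroids of Kotlar and Ziv need not
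admit such pairs (Remark~\ref{rem:AG}). Our contribution is to observe that
\emph{any matroid without $3$-spanned elements can take the place of the pairs},
and that each of (a), (b) and (c) supplies such a matroid at once. After one
lemma in Section~\ref{sec:pre}, the proof is completed in Section~\ref{sec:main}.
Section~\ref{sec:beyond}, which is not needed for Theorem~\ref{thm:main},
compares the reach of the two approaches.

\section{Preliminaries}\label{sec:pre}

In this section, we fix terminology and prove one lemma on common independent
sets. General references on matroids are \cite{Oxl11,Schr03}.

\subsection{Matroid}\label{sec:matroid}

Let $M=(E,\I)$ be a matroid on a finite set $E$, with family $\I$ of independent
sets and rank function $r$. We write $X+e$ for $X\cup\{e\}$ and $X-e$ for
$X\setminus\{e\}$. A set $X$ \emph{spans} an element $e$ if $r(X+e)=r(X)$, and it
spans a set if it spans every element of that set. We use the following
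elementary facts without comment. Spanning is transitive and is preserved when
$X$ is enlarged. An independent set $X$ spans $e\notin X$ exactly when $X+e$ is
dependent. Every dependent set contains a \emph{circuit}, i.e., a minimal
dependent set $C$, and $C-e$ spans $e$ for each $e\in C$.

An element is \emph{$m$-spanned} if it is spanned by each of $m$ pairwise
disjoint sets. These sets may be empty, and one of them may contain the element
itself. If $M$ has no $m$-spanned element, then neither does its restriction
$M|S$ to any $S\subseteq E$. As in \cite{BSY21}, a \emph{reduction} of a matroid
is a matroid on the same ground set whose independent sets are all independent in
the original one.

A family $\Lam\subseteq 2^E$ is \emph{laminar} if any two of its members are
disjoint or nested. The matroid $M$ is \emph{laminar} if
\[
\I=\{X\subseteq E : |X\cap L|\le q(L)\text{ for all }L\in\Lam\}
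\]
for some laminar family $\Lam$ and nonnegative integers $q(L)$.

\subsection{Common Independent Set with Prescribed Spans}

The next lemma is a variant of the theorem of Kundu and Lawler \cite{KL73}, and
its proof is a variant of their exchange argument (see also \cite{Joo20}). The
set $K$ is a special case of Fleiner's matroid kernels \cite{Fle01}.

\begin{lemma}\label{lem:span}
Let $M_1=(E,\I_1)$ and $M_2=(E,\I_2)$ be matroids, and let $(X,Y)$ be a partition
of $E$ with $X\in\I_1$ and $Y\in\I_2$. Then some $K\in\I_1\cap\I_2$ spans $Y$ in
$M_1$ and spans $X$ in $M_2$.
\end{lemma}
\begin{proof}
Consider the sets $K\in\I_1$ that span $Y$ in $M_1$ and span $X$ in $M_2$. Any
base of $M_1$ containing $X$ is such a set. Choose one with $|K\cap X|$ minimum,
and suppose that it contains a circuit of $M_2$. Since $Y\in\I_2$, this circuit
has an element $x\in X$. In $M_2$, the set $K-x$ spans $K$, and hence $X$. Add
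elements of $Y$ to $K-x$ as long as independence in $M_1$ can be kept. The
resulting set spans $Y$ in $M_1$, spans $X$ in $M_2$, and has fewer elements of
$X$ than $K$ has. This contradiction shows that $K\in\I_2$.
\end{proof}

\section{Exchange Approach}\label{sec:main}

In Section~\ref{sec:general}, we give a condition on a single matroid such that
Problem~\ref{prob:main} is solvable whenever both matroids satisfy it. We check
it for laminar matroids in Section~\ref{sec:laminar}, and for the classes of
Kotlar and Ziv in Section~\ref{sec:KZ}.

\subsection{General Method}\label{sec:general}

We begin with two colors. The statement is due to Kotlar and Ziv. We derive it
from Lemma~\ref{lem:span}, using a kernel as a color class in the manner of
Galvin \cite{Gal95}.

\begin{proposition}[Kotlar and Ziv \cite{KZ05}]\label{prop:two}
Two matroids $M_1=(E,\I_1)$ and $M_2=(E,\I_2)$ without $3$-spanned elements have
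a common $2$-coloring.
\end{proposition}
\begin{proof}
We use induction on $|E|$, the case $E=\emptyset$ being trivial. Take $e\in E$
and, by induction, a partition $(X',Y)$ of $E-e$ into common independent sets.
The sets $\{e\}$, $X'$ and $Y$ do not all span $e$ in $M_1$, so by symmetry we
may assume that $X:=X'+e\in\I_1$. Let $K\in\I_1\cap\I_2$ be given by
Lemma~\ref{lem:span} for $(X,Y)$.

Suppose that $E\setminus K$ contains a circuit $C$ of $M_i$. If $i=1$, there is
$f\in C\cap Y$, because $X\in\I_1$. If $i=2$, there is $f\in C\cap X$, because
$Y\in\I_2$. In both cases the disjoint sets $\{f\}$, $C-f$ and $K$ span $f$ in
$M_i$, a contradiction. Thus $(K,E\setminus K)$ is a common $2$-coloring.
\end{proof}

To pass from two colors to $k$, we consider the following condition on a
matroid $M$.
\begin{itemize}
\item[$(\ast)$] $M$ has a $k$-coloring, and whenever $S$ is the union of two
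classes of a $k$-coloring of $M$, the matroid $M|S$ has a reduction without
$3$-spanned elements.
\end{itemize}
The extremal choice in the next proof is the one used in
\cite[Theorem 42.13]{Schr03} and \cite{BS23}.

\begin{proposition}\label{prop:general}
Two matroids $M_1$ and $M_2$ on $E$ that satisfy $(\ast)$ have a common
$k$-coloring.
\end{proposition}
\begin{proof}
Choose $k$-colorings $(A_1,\dots,A_k)$ of $M_1$ and $(B_1,\dots,B_k)$ of $M_2$
that maximize $\sum_{j=1}^k|A_j\cap B_j|$, and suppose that they differ. After
renumbering the colors, we have $A_1\cap B_2\neq\emptyset$. Put
$S_1=A_1\cup A_2$ and $S_2=B_1\cup B_2$.

For $i=1,2$, let $N_i$ be a reduction of $M_i|S_i$ without $3$-spanned elements.
Extend $N_i$ to $E$ by declaring $Z$ independent when $Z\cap S_i$ is. This
creates no $3$-spanned element, since $Z$ spans $e\in S_i$ only if $Z\cap S_i$
does, and spans $e\notin S_i$ only if $e\in Z$. By Proposition~\ref{prop:two},
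the extended matroids have a common $2$-coloring $(Z_1,Z_2)$.

For $j=1,2$, replace $A_j$ by $Z_j\cap S_1$ and $B_j$ by $Z_j\cap S_2$. We again
obtain $k$-colorings of $M_1$ and $M_2$. Only the first two terms of the sum
change, and their new total is
\[
|S_1\cap S_2|\ \ge\ |A_1\cap B_1|+|A_2\cap B_2|+|A_1\cap B_2|
\ >\ |A_1\cap B_1|+|A_2\cap B_2|.
\]
This contradicts the choice of the colorings.
\end{proof}

\subsection{Laminar Matroids}\label{sec:laminar}

Given pairwise disjoint pairs of elements of a set $S$, the subsets of $S$ that
contain none of the pairs form a partition matroid. It has no $3$-spanned
element, since a set spanning $e$ must contain $e$ or the partner of $e$. For
laminar matroids, a reduction of this familiar kind can be built greedily.

\begin{lemma}\label{lem:laminar}
A matroid satisfying {\rm (a)} satisfies $(\ast)$.
\end{lemma}
\begin{proof}
Let the matroid be given by $\Lam$ and $q$, and let $S$ be a union of two
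independent sets, so that $|S\cap L|\le 2q(L)$ for all $L\in\Lam$. Visit the
members $L$ of $\Lam$ in nondecreasing order of size, and pair up the unpaired
elements of $S\cap L$ until at most one is left. Every member visited before $L$
is contained in $L$ or disjoint from it. Hence all but at most one of the
elements of $S\cap L$ lie in pairs contained in $L$. A set $X\subseteq S$
containing no pair therefore satisfies
\[
|X\cap L|\le\lceil |S\cap L|/2\rceil\le q(L)\qquad(L\in\Lam),
\]
so the pairs define the required reduction.
\end{proof}

\subsection{Matroids without $(k+1)$-Spanned Elements}\label{sec:KZ}

Here $M|S$ itself serves as the reduction. The proof consists of two observations
that also appear in \cite{TY19}; the first goes back to \cite{KZ05}.

\begin{lemma}\label{lem:KZ}
A matroid $M$ satisfying {\rm (b)} or {\rm (c)} satisfies $(\ast)$.
\end{lemma}
\begin{proof}
Take $k$ disjoint independent sets with maximal union. An element $e$ outside the
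union would be spanned by each of them and by $\{e\}$. Hence they form a
$k$-coloring.

Now let $(A_1,\dots,A_k)$ be any $k$-coloring, and let $S$ be the union of two
classes, say $A_1$ and $A_2$. The other $k-2$ classes are bases: under (b) this
follows from $|E|=k\cdot r(E)$, and under (c) there are none. Together with these
bases, three disjoint subsets of $S$ spanning an element would make it
$(k+1)$-spanned. Thus $M|S$ has no $3$-spanned element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both matroids satisfy $(\ast)$ by Lemmas~\ref{lem:laminar} and \ref{lem:KZ}, so
Proposition~\ref{prop:general} applies.
\end{proof}

\section{Comparison with Earlier Approaches}\label{sec:beyond}

Takazawa and Yokoi \cite[Section 4]{TY19} exhibit a transversal matroid that
their approach cannot handle. Condition $(\ast)$ has no such limitation. Recall
that a matroid is \emph{strongly base orderable} if any two bases $B$ and $B'$
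admit a bijection $\pi\colon B\to B'$ such that $(B\setminus X)\cup\pi(X)$ is a
base for all $X\subseteq B$. Transversal matroids have this property
\cite[Section 42.6c]{Schr03}. The pairs in the following proof are those of the
Davies--McDiarmid argument (see also \cite{Gar26}).

\begin{theorem}\label{thm:sbo}
Theorem~\ref{thm:main} remains true when ``laminar'' in {\rm (a)} is replaced by
``strongly base orderable.''
\end{theorem}
\begin{proof}
It suffices to verify $(\ast)$. Extend two color classes, with union $S$, to
bases $B$ and $B'$, and take $\pi$ as above. If $\pi(a)\in B$, then $\pi(a)=a$,
since $B-a+\pi(a)$ has $|B|$ elements. Hence the pairs $\{a,\pi(a)\}$ with
$a\ne\pi(a)$ are disjoint. A set $Z\subseteq S$ containing none of them lies in
the base $(B\cap Z)\cup\pi(B\setminus Z)$. Thus the pairs contained in $S$ define
the required reduction.
\end{proof}

We close with two remarks on the scope of $(\ast)$.

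\begin{remark}\label{rem:AG}
Pairs alone do not suffice for Theorem~\ref{thm:main}. The binary affine geometry
$AG(3,2)$ has eight points and rank four, and its circuits are its $14$ planes.
No two planes meet in exactly one point, so it satisfies (b) and (c) with $k=2$.
Each pair of points lies in three planes. Hence, for any choice of disjoint
pairs, at most $12$ planes contain a pair, and the pairs do not define a
reduction.
\end{remark}

\begin{remark}
Every matroid to which the iterative method of \cite[Section 3.1]{TY19} applies
satisfies $(\ast)$. That method requires
$\{X\in\I : M|(E\setminus X)\text{ has a $(k-1)$-coloring}\}$ to be, in the
notation of \cite{TY19}, the family $\F(p,b)$ of an integral
intersecting-paramodular pair. It also requires this to persist, with $k-1$ in
place of $k$, whenever a member of the family is deleted. Deleting all but two
classes of a $k$-coloring, we see that
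$\J=\{X\subseteq S : X\in\I,\ S\setminus X\in\I\}$ is a nonempty family of this
form. For such a family, it is known \cite{Frank84,FT88} that
$u(A)=\max_{X\in\J}|X\cap A|$ is submodular and that, with
$l(A)=\min_{X\in\J}|X\cap A|$,
\[
u(A)-l(B)\ge u(A\setminus B)-l(B\setminus A)\qquad(A,B\subseteq S).
\]
Thus $u$ is the rank function of a reduction of $M|S$. As $\J$ is closed under
complementation, we have $l(A)=|A|-u(A)$. For $e\in S$ and disjoint
$A,B\subseteq S-e$, the inequality for $A+e$ and $B+e$ now reads
$\bigl(u(A+e)-u(A)\bigr)+\bigl(u(B+e)-u(B)\bigr)\ge1$. Hence this reduction has
no $3$-spanned element.
\end{remark}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{BS21}
K. B\'erczi and T. Schwarcz: Complexity of packing common bases in matroids,
\emph{Mathematical Programming}, 188 (2021), 1--18.

\bibitem{BS23}
K. B\'erczi and T. Schwarcz: Partitioning into common independent sets via
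relaxing strongly base orderability, arXiv:2302.01445, 2023.

\bibitem{BSY21}
K. B\'erczi, T. Schwarcz and Y. Yamaguchi: List coloring of two matroids through
reduction to partition matroids, \emph{SIAM Journal on Discrete Mathematics},
35 (2021), 2192--2209.

\bibitem{DM76}
J. Davies and C. McDiarmid: Disjoint common transversals and exchange structures,
\emph{Journal of the London Mathematical Society} (2), 14 (1976), 55--62.

\bibitem{Edm65}
J. Edmonds: Minimum partition of a matroid into independent subsets,
\emph{Journal of Research of the National Bureau of Standards}, 69B (1965),
67--72.

\bibitem{Fle01}
T. Fleiner: A matroid generalization of the stable matching polytope,
\emph{Proceedings of IPCO 2001}, LNCS 2081, Springer, 2001, 105--114.

\bibitem{Frank84}
A. Frank: Generalized polymatroids, \emph{Finite and Infinite Sets (Eger, 1981)},
North-Holland, 1984, 285--294.

\bibitem{FT88}
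A. Frank and \'E. Tardos: Generalized polymatroids and submodular flows,
\emph{Mathematical Programming}, 42 (1988), 489--563.

\bibitem{FTY19}
S. Fujishige, K. Takazawa and Y. Yokoi: A note on a nearly uniform partition into
common independent sets of two matroids, arXiv:1909.13261, 2019.

\bibitem{Gal95}
F. Galvin: The list chromatic index of a bipartite multigraph,
\emph{Journal of Combinatorial Theory, Series B}, 63 (1995), 153--158.

\bibitem{Gar26}
B. Garami: A note on the list chromatic number of two matroids,
arXiv:2610.07318, 2026.

\bibitem{Joo20}
A. Jo\'o: A Cantor--Bernstein theorem for infinite matroids,
arXiv:2009.08439, 2020.

\bibitem{Konig16}
D. K\H{o}nig: \"Uber Graphen und ihre Anwendung auf Determinantentheorie und
Mengenlehre, \emph{Mathematische Annalen}, 77 (1916), 453--465.

\bibitem{KZ05}
D. Kotlar and R. Ziv: On partitioning two matroids into common independent
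subsets, \emph{Discrete Mathematics}, 300 (2005), 239--244.

\bibitem{KL73}
S. Kundu and E. L. Lawler: A matroid generalization of a theorem of Mendelsohn
and Dulmage, \emph{Discrete Mathematics}, 4 (1973), 159--163.

\bibitem{Oxl11}
J. Oxley: \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{Schr03}
A. Schrijver: \emph{Combinatorial Optimization: Polyhedra and Efficiency},
Springer, 2003.

\bibitem{TY19}
K. Takazawa and Y. Yokoi: A generalized-polymatroid approach to disjoint common
independent sets in two matroids, \emph{Discrete Mathematics}, 342 (2019),
2002--2011; arXiv:1805.05528.

\end{thebibliography}
\end{document}
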